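\documentclass[12pt]{article}
\usepackage{amssymb}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\om{\omega}
\def\su{\subseteq}
\def\sm{\setminus}
\def\st{\;:\;}
\def\co{{\sim}}
\def\sd{\bigtriangleup}
\def\res{\upharpoonright}
\def\pow{{\mathcal P}}
\def\uu{{\mathcal U}}
\def\nn{{\mathcal N}}
\def\bpi(#1){{\bf \Pi}^0_{#1}}
\def\bsi(#1){{\bf \Sigma}^0_{#1}}
\def\starpi(#1){{\bf \Pi}^*_{#1}}
\def\starsi(#1){{\bf \Sigma}^*_{#1}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large The length of the $\om_1$-Borel hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

\begin{quote}
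Miller proved that the $\om_1$-Borel hierarchy on $2^\om$ has length
$\om_2$ under MA$_{\om_1}$, and has length $\om_1$ or $\om_1+1$ in the
Cohen real model. We give short proofs of both results. For the
second, Baire category takes the place of Steel forcing, elementary
submodels, and absoluteness for $\om_1$-Borel codes. The argument also
decides between the two values: the length is exactly $\om_1$.
\end{quote}

Miller \cite{miller} studied the sets obtained from the open subsets of
$2^\om$ by repeatedly taking complements and unions of $\om_1$ sets.
These are the $\om_1$-Borel sets. Writing $\co A$ for the complement
of $A$, their levels are:

\begin{enumerate}
\item $\starsi(0)$ and $\starpi(0)$ both consist of the clopen sets.
\item For $\al>0$, $\starsi(\al)$ consists of the unions of $\om_1$
sets from $\starpi(<\al)$.
\item $\starpi(\al)=\{\co A\st A\in\starsi(\al)\}$.
\end{enumerate}

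\noindent The subscript $<\al$ denotes the union of the earlier levels.
The least $\al\geq 1$ with $\starsi(\al)=\starpi(\al)$ is called the
length of the hierarchy. Any level $\al\geq1$ with this property is
closed under complements and $\om_1$-unions, so it contains all
$\om_1$-Borel sets. For countable $\al\geq 1$ the ordinary Borel
classes satisfy $\bsi(\al)\su\starsi(\al)$ and
$\bpi(\al)\su\starpi(\al)$.

Under MA$_{\om_1}$, Miller computed the length using Q-sets and
universal subsets of $2^{\om_1}\times 2^\om$. In the Cohen real model
he obtained the lower bound $\om_1$ from the tagged tree forcing of
Steel \cite{steel}, following Stern \cite{stern}. He obtained the
upper bound $\om_1+1$ from a chain of elementary submodels, using ideas
he credits to Carlson. Our lower bound is closest to work on ordinary
Borel sets by Greenberg, Lecomte, Turetsky, and Zelen\'y \cite{gltz};
see Remark \ref{credit}. We have not found the upper bound $\om_1$ in
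the literature.

One piece of notation will be used twice. In a \emph{ranked tree} each
node has an ordinal rank, children have smaller rank than their parent,
and the leaves are the nodes of rank $0$. The root is always called
$r$. Whenever sets $A_s$ are given for the leaves $s$, we define $A_s$
at the other nodes by
$$A_s=\co\bigcup\{A_t\st t\mbox{ is a child of }s\}.$$
Whether $x\in A_r$ depends only on the set of leaves $s$ with
$x\in A_s$.

\begin{theorem}[Miller]\label{ma}
If MA$_{\om_1}$ holds and $1\leq\al<\om_2$, then some $\om_1$-Borel set
is not $\starsi(\al)$. Hence $\starsi(\al)\neq\starpi(\al)$.
\end{theorem}

Identify $2^\om$ with $\pow(\om)$. We use Solovay's almost disjoint
coding (Martin and Solovay \cite{ms}, or Kunen \cite{kunen} II \S2):
under MA$_{\om_1}$, if $(a_i:i\in I)$ are $\om_1$ infinite, pairwise
almost disjoint subsets of $\om$ and $J\su I$, then there is
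$x\su\om$ such that $x\cap a_i$ is infinite exactly when $i\in J$.

\medskip
\proof
Take the ranked tree whose root has rank $\al$ and in which every node
has $\om_1$ children of each smaller rank. It has $\om_1$ leaves.
Every $\starpi(\al)$ set is $C_r$ for some choice of clopen sets $C_s$
at the leaves. Indeed, write the set as $\co\bigcup_{\xi<\om_1}B_\xi$
with $B_\xi\in\starpi(<\al)$, put the $B_\xi$ at distinct children of
$r$ of the appropriate ranks, put $\emptyset$ at the other children,
and continue downward.

Fix almost disjoint sets $a_{s,C}$, indexed by the leaves $s$ and the
clopen sets $C$. At the leaf $s$ put the Borel set
$$D_s=\{x\st\mbox{for some clopen } C,\;\; x\in C\mbox{ and }
x\cap a_{s,C}\mbox{ is infinite}\}.$$
Then $D_r$ is $\om_1$-Borel. Given clopen sets $C_s$ at the leaves,
choose $x$ so that $x\cap a_{s,C}$ is infinite exactly when $C=C_s$.
For every leaf $s$ we have $x\in D_s$ iff $x\in C_s$, and so
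$x\in D_r$ iff $x\in C_r$. Thus $D_r\neq\co C_r$, which shows that
$D_r$ is not $\starsi(\al)$.
\qed

\begin{remark}
Like Miller's proof, this is a diagonal argument in which one real
codes $\om_1$ bits. Diagonalizing at the leaves makes the universal
sets and the space $2^{\om_1}$ unnecessary. Diagonalizing against a
fixed set operation goes back to Kolmogorov \cite{kol}. The use of
one tree for a whole level is standard; see Chapman \cite{chapman} \S3.
\end{remark}

The Cohen real model is $M[G]$, where $G$ is generic over $M$ for the
finite partial functions from $\om_2$ to $2$. Miller takes $M$ to
satisfy GCH. We need only CH.

\begin{theorem}\label{cohen}
In the Cohen real model all $\om_1$-Borel sets are $\starsi(\om_1)$,
and not all of them are in $\starsi(<\om_1)$. So the hierarchy has
length exactly $\om_1$.
\end{theorem}

Both halves come from the same observation. Suppose a family of sets is
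closed under arbitrary unions, and closed under complements up to a
meager error. Then an $\om_1$-Borel construction can be followed inside
the family at a total cost of $\om_1$ meager errors.

Call a subset of a space \emph{small} if it is covered by $\om_1$
nowhere dense sets, and write $A\approx B$ if the symmetric difference
$A\sd B$ is small. This equivalence relation respects complements and
$\om_1$-unions.

We begin with the lower bound. As in \cite{miller}, it needs only
MA$_{\om_1}$(ctble), the restriction of MA$_{\om_1}$ to countable
posets, which is well known to hold in the Cohen real model. Under this
axiom no nonempty open subset of a compact space $K\su 2^\om$ is small
in $K$. To see this, apply the axiom to the nonempty clopen subsets of
$K$ contained in the open set, and use compactness to get a point in
the intersection of the filter.

\begin{theorem}\label{lower}
If MA$_{\om_1}$(ctble) holds and $1\leq\al<\om_1$, then some
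$\bpi(\al)$ set is not $\starsi(\al)$.
\end{theorem}

We set up some notation and prove two lemmas. Let $T$ be a countable
ranked tree whose root has rank $\al$, built as follows. A node of
rank $\ga+1$ has $\om$ children of rank $\ga$. A node of limit rank
$\ga$ has $\om$ children whose ranks strictly increase to $\ga$. Call
two nodes \emph{adjacent} if one is a child of the other. Then for
every $\be$:
\begin{quote}
$(*)$ A node of rank $>\be$ is adjacent to only finitely many nodes of
rank $<\be$.
\end{quote}
Let $L$ be the set of leaves and identify $2^\om$ with $\pow(L)$. At
the leaf $s$ put $P_s=\{y\su L\st s\in y\}$. The resulting set $P_r$ is
$\bpi(\al)$, and it will be our example.

We work in the compact space
$$K=\{x\su T\st\mbox{no two nodes of $x$ are adjacent}\}\su\pow(T).$$
Say that $U\su K$ is \emph{$\be$-open} if it is open in $K$ and, for
$x\in K$, whether $x\in U$ depends only on which nodes of rank $<\be$
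belong to $x$. Any union of $\be$-open sets is $\be$-open.

\begin{lemma}\label{closure}
If $U$ is $\be$-open, then $K\sm\overline{U}$ is $(\be+1)$-open.
\end{lemma}
\proof
Let $x\in K\sm\overline U$, and take a finite $F\su T$ such that no
point of $U$ agrees with $x$ on $F$. By $(*)$, after adding finitely
many nodes of rank $<\be$, we may assume that $F$ contains each node of
rank $<\be$ which is adjacent to a node of $F$ of rank $>\be$. Let
$F_0$ be the set of nodes in $F$ of rank $\leq\be$. It suffices to show
that no point of $U$ agrees with $x$ on $F_0$, since the points of $K$
that do so form an open set, which then misses $\overline U$.

Suppose $y\in U$ agrees with $x$ on $F_0$, and put
$$z=(x\cap F)\cup\{t\in y\st t\mbox{ has rank}<\be\}.$$
Then $z$ agrees with $x$ on $F$ and with $y$ on all nodes of rank
$<\be$. Suppose some $s\in x\cap F$ is adjacent to some $t\in y$ of
rank $<\be$. If $s$ has rank $\leq\be$, then $s\in F_0$, so both nodes
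are in $y$. Otherwise $t\in F_0$, so both are in $x$. Neither is
possible, so $z\in K$. As $U$ is $\be$-open, $z\in U$, contrary to the
choice of $F$.
\qed

For $B\su\pow(L)$ let $\widehat B=\{x\in K\st x\cap L\in B\}$.

\begin{lemma}\label{approx}
If $\be\geq1$ and $B$ is $\starsi(\be)$, then $\widehat B\approx U$ for
some $\be$-open $U$.
\end{lemma}
\proof
We use induction on $\be$. Since the conclusion is preserved by
$\om_1$-unions, it is enough to verify it for sets $A\in\starpi(\ga)$
with $\ga<\be$. If $\ga=0$, then $\widehat A$ is itself $1$-open.
Otherwise, by induction, $\widehat A\approx K\sm V$ for some
$\ga$-open $V$. The boundary of an open set is nowhere dense, so
$\widehat A\approx K\sm\overline V$. This set is $\be$-open by Lemma
\ref{closure}.
\qed

We can now finish Theorem \ref{lower}. For a node $s\notin L$, the
closed set
$$N_s=\{x\in K\st x\mbox{ contains neither $s$ nor a child of $s$}\}$$
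is nowhere dense in $K$. For given $x\in N_s$ and a finite $F\su T$,
choose a child $t$ of $s$ such that neither $t$ nor any child of $t$
is in $F$. Then $(x\cap F)\cup\{t\}$ is in $K\sm N_s$ and agrees with
$x$ on $F$.

If $x\in K$ avoids every $N_s$, then a node outside $L$ is in $x$
exactly when none of its children is. By induction on rank, $s\in x$
iff $x\cap L\in P_s$. Hence
$$\widehat{P_r}\approx R,\quad\mbox{where }R=\{x\in K\st r\in x\}.$$
If $P_r$ were $\starsi(\al)$, Lemma \ref{approx} would give an
$\al$-open $U\approx R$. Since $R$ is nonempty and clopen, it is not
small, so there is some $x\in U$. The root has rank $\al$, so
$x\sm\{r\}\in U$ as well. But then $U\sm R$ is nonempty, open, and
small, a contradiction.
\qed

\begin{remark}\label{credit}
The tree $T$, the sets $P_s$, and the use of $(*)$ appear in Greenberg,
Lecomte, Turetsky, and Zelen\'y \cite{gltz} \S2. Lemmas \ref{closure}
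and \ref{approx} are a form of their untagging lemma for ordinary Borel
sets. Earlier relatives are the rank argument for $\al$-forcing in
Miller \cite{length} and the category tests of M\'atrai \cite{matrai}.
The saving here comes from the space $K$. A condition in \cite{gltz}
that excludes a nonleaf node must include a child as a witness, while a
point of $K$ need not. So we can splice points directly, with no
completion of conditions, no Borel codes, and no forcing relation.
\end{remark}

The upper bound rests on the following lemma of ZFC.

\begin{lemma}\label{inner}
For every Borel map $h:2^\om\to2^\om$ and every $\om_1$-Borel set $B$
there is $Y\su B$ in $\starpi(<\om_1)$ such that $h^{-1}(B\sm Y)$ is
small.
\end{lemma}
\proof
Let $p,q$ range over the nonempty basic clopen sets. Say that a Borel
set $E$ \emph{holds on $p$} if $h^{-1}(E)$ is comeager in $p$, and
\emph{fails on $q$} if $h^{-1}(E)$ is meager in $q$. Choose a Borel set
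$E_{p,q}$ which holds on $p$ and fails on $q$ if there is one, and
otherwise let $E_{p,q}=2^\om$. Put $E_p=\bigcap_qE_{p,q}$. Let $\uu$
consist of all unions of members of the countable family made up of
the clopen sets and the sets $E_p$. There is a countable $\ga\geq 1$
with $\uu\su\bsi(\ga)$.

Given a Borel set $E$, the set
$$E'=\bigcup\{E_p\st E\mbox{ holds on }p\}\in\uu$$
holds wherever $E$ holds and fails wherever $E$ fails. By the Baire
property of $h^{-1}(E)$, the basic sets on which $E$ holds or fails
have dense union. So $h^{-1}(E\sd E')$ is meager.

Call $Z$ an \emph{error} if $Z$ is $\bpi(\ga+1)$ and $h^{-1}(Z)$ is
meager. Consider the sets $A$ such that, for some $U\in\uu$, the set
$A\sd U$ is covered by $\om_1$ errors. They include the open sets and
are closed under $\om_1$-unions. They are closed under complements
because $(\co U)\sd(\co U)'$ is an error for every $U\in\uu$. So $B$ is
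one of them, say $B\sd U\su\bigcup_{\xi<\om_1}Z_\xi$. Then
$$Y=U\sm\bigcup_{\xi<\om_1}Z_\xi$$
is a $\starpi(\ga+2)$ subset of $B$, and
$B\sm Y\su\bigcup_{\xi<\om_1}Z_\xi$.
\qed

It remains to deduce Theorem \ref{cohen}. Let $M_\de=M[G\res\de]$ for
$\de\leq\om_2$. We use three textbook facts about Cohen forcing (see
Kunen \cite{kunen} VII, VIII, and Bartoszy\'nski and Judah \cite{bj}
Chapter 3):
\begin{enumerate}
\item[(a)] For $\de<\om_2$, the model $M_\de$ has $\om_1$ reals.
\item[(b)] If $\de\leq\om_2$ has uncountable cofinality, then each real
of $M_\de$ lies in $M_\eta$ for some $\eta<\de$.
\item[(c)] For $\de<\om_2$, each real of $M[G]$ is $h(c)$ for some
Borel map $h$ coded in $M_\de$ and some $c$ which is Cohen over
$M_\de$, that is, avoids all closed nowhere dense sets coded in $M_\de$.
\end{enumerate}

Work in $M[G]$ and let $B$ be $\om_1$-Borel. For each Borel map $h$
choose $Y_h\su B$ as in Lemma \ref{inner}, and a family $\nn_h$ of at
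most $\om_1$ closed nowhere dense sets covering $h^{-1}(B\sm Y_h)$. By
(a) and (b), for each $\eta<\om_2$ there is a larger $\eta'<\om_2$ such
that every member of $\nn_h$ is coded in $M_{\eta'}$ whenever $h$ is
coded in $M_\eta$. Iterate this $\om_1$ times and let $\de<\om_2$ be the
supremum. By (b), if $h$ is coded in $M_\de$, then so is every member
of $\nn_h$.

Given $x\in B$, write $x=h(c)$ as in (c). Then $c\notin\bigcup\nn_h$,
so $x\in Y_h$. Therefore
$$B=\bigcup\{Y_h\st h\mbox{ is coded in }M_\de\},$$
and this set is $\starsi(\om_1)$ by (a).

Finally, for $1\leq\al<\om_1$ take distinct points $z_\al\in2^\om$ and,
by Theorem \ref{lower}, $\bpi(\al)$ sets $Q_\al$ which are not
$\starsi(\al)$. Identifying $2^\om\times2^\om$ with $2^\om$, the set
$\bigcup_\al(\{z_\al\}\times Q_\al)$ is $\starsi(\om_1)$. It is not in
$\starsi(<\om_1)$, because every $Q_\al$ is a continuous preimage of it
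and each level is closed under continuous preimages.
\qed

\begin{remark}
Using CH to count the names for reals is part of Miller's upper bound
in \cite{miller}. The first two paragraphs of the proof of Lemma
\ref{inner} amount to the known fact that a countable subset of the
Cohen algebra generates a complete subalgebra in countably many steps;
compare the proof of Theorem 14.11 in Miller \cite{book}. We gain a
level because, for fixed $h$, the errors also have bounded Borel rank.
\end{remark}

Miller \cite{miller} asks about lengths $\al$ with
$\om_1+2\leq\al<\om_2$. Theorem \ref{cohen} suggests adding one more
case.

\begin{question}
Is there a model of ZFC in which the length is exactly $\om_1+1$?
\end{question}

\end{document}
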